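\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\Q{{\mathbb{Q}}}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of the hierarchy theorem]{A short proof of the hierarchy theorem for groups acting on hyperbolic $\Z^n$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In \cite{GMS}, Grecianu, Myasnikov and Serbin proved that, under certain conditions, a finitely generated torsion-free group with a proper regular hyperbolic length function in $\Z^n$ is an iterated HNN extension of a word-hyperbolic group. We give a short proof, based on a Busemann quasimorphism, which needs neither the theory of $\Lambda$-trees nor boundaries of hyperbolic groups. It also shows that the associated subgroups are free abelian and that two of the hypotheses can be dropped.
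\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Lyndon \cite{Lyndon} introduced length functions in order to axiomatize cancellation in free groups, and Chiswell \cite{Chiswell} showed that they come from actions on trees. Kharlampovich, Myasnikov, Remeslennikov and Serbin \cite{KMRS} proved that a finitely generated group with a free regular Lyndon length function in $\Z^n$ is built from a free group by HNN extensions over abelian subgroups. Hyperbolic length functions with values in an ordered abelian group $\Lambda$ were introduced in \cite{GKMS}, and Grecianu, Myasnikov and Serbin \cite{GMS} found a similar hierarchy for them, starting from a word-hyperbolic group. Our purpose is to give a simpler proof of this last result.

\smallskip

We begin with the definitions. The {\em height} $ht(a)$ of a non-zero $a \in \Z^n$ is the position of its last non-zero coordinate, and $ht(0) = 0$. We use the right lexicographic order, in which $a > 0$ when that coordinate is positive, and we order $\Q^n$ in the same way. A {\em length function} on a group $G$ is a map $l : G \to \Z^n$ such that
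$$l(1) = 0, \qquad l(g) = l(g^{-1}) \geqslant 0, \qquad l(gh) \leqslant l(g) + l(h)$$
for all $g, h \in G$. Put $c(g,h) = \frac12 (l(g) + l(h) - l(g^{-1}h))$, and call $u$ a {\em prefix} of $g$ if $l(g) = l(u) + l(u^{-1}g)$. Given $\delta \geqslant 0$ in $\Z^n$, the function $l$ is
\begin{itemize}
\item {\em $\delta$-hyperbolic} if $c(f,g) \geqslant \min\{c(f,h), c(g,h)\} - \delta$ for all $f,g,h \in G$;
\item {\em $\delta$-regular} if for all $g,h \in G$ there are a prefix $u$ of $g$ and a prefix $v$ of $h$ with $l(u) = l(v) = c(g,h)$ and $l(u^{-1}v) \leqslant 4\delta$;
\item {\em proper} if for each $R \in \N$ only finitely many $g$ satisfy $l(g) \leqslant (R,0,\ldots,0)$.
\end{itemize}
The sets $G_k = \{g \in G \mid ht(l(g)) \leqslant k\}$ are subgroups, and $G_1 \leqslant \cdots \leqslant G_n = G$.

\smallskip

{\bf Theorem \ref{th:main}.} {\em Suppose that $G$ is finitely generated and torsion-free, and that $l : G \to \Z^n$ is a proper, $\delta$-hyperbolic and $\delta$-regular length function with $ht(\delta) \leqslant 1$. Then $G_1$ is word-hyperbolic. For $1 \leqslant k < n$, the group $G_{k+1}$ is an HNN extension of $G_k$ with finitely many stable letters, whose associated subgroups are free abelian of rank at most $k$.}

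\smallskip

This contains the main theorem of \cite{GMS}. That theorem has two further hypotheses: that $l(g) > 0$ for $g \neq 1$, and that $G_1$ is finitely generated and isolated (closed under taking roots in $G$). It describes each associated subgroup as $\Z^m$ or an extension of $\Z^m$ by $\Z$ with $m \leqslant k-1$, and a free abelian group of rank at most $k$ has this form. The bound on the rank is attained by $G = \Z^n$ with $l(g) = \max\{g,-g\}$.

\smallskip

The only earlier proof known to us is the one in \cite{GMS}. Most of it concerns the associated subgroups $C = G_k \cap hG_kh^{-1}$. It constructs a $\Z^{n-1}$-tree, analyses axes to show that the action of $C$ on this tree is abelian, and then uses stabilizers of points of $\partial G_1$ to show that the elliptic elements of $C$ form a cyclic group. Isolation of $G_1$ is used there to exclude inversions and to control the axes.

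We replace all of this by the study of one function,
$$b(g) = l(g^{-1}h) - l(h).$$
The four-point inequality shows that $b$ is additive on $C$ up to an error of $2\delta$, and that it is small on only finitely many elements of $C$. It follows that $C$ is a discrete subgroup of $\R^k$ and that $h^2 \notin G_k$, which excludes inversions.

\smallskip

Several ideas are taken from earlier work. The tree on the cosets $G_{k+1}/G_k$ and the downward induction for finite generation are those of \cite{GMS}, although we obtain the tree directly. For free actions on $\Lambda$-trees, splittings of this kind and commutativity of their edge groups appear in \cite{Bass}, \cite[Section 5]{Guirardel} and \cite{KMRS}. The function $b$ imitates the Busemann quasimorphism (see \cite[7.5.D]{Gromov} and \cite[Section 4.1]{Manning}), with the element $h$ in place of a point at infinity. Counting commutators that almost fix a point is the usual way to study arc stabilizers of limiting $\R$-trees (see \cite{Paulin} and \cite[Section 3.6]{Bestvina}), and the limit that turns $b$ into a homomorphism is due to Hyers \cite{Hyers}. Our treatment of $G_1$ is in the spirit of \cite[Section 6.1]{GKMS}. No result of these papers is assumed: the proof relies only on the textbook facts stated in Section \ref{subs:facts}.

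\section{Preliminaries}
\label{sec:prelim}

\subsection{Hyperbolic length functions in $\Z^n$}
\label{subs:length}

From now on $G$ is a torsion-free group and $l : G \to \Z^n$ is a proper, $\delta$-hyperbolic and $\delta$-regular length function with $ht(\delta) \leqslant 1$. We identify $\Z^k$ with the subgroup of elements of height at most $k$. In particular, integers are elements of $\Z^n$, and $\delta$ is an integer. A positive element outside $\Z^k$ exceeds every element of $\Z^k$. For $a \in \Z^n$ we write $|a| = \max\{a,-a\}$, while $\|\cdot\|$ denotes the Euclidean norm.

The elements of length $0$ form a subgroup, which is finite by properness and hence trivial. So $d(x,y) = l(x^{-1}y)$ is a left-invariant $\Z^n$-valued metric on $G$. It satisfies the {\em four-point inequality}
\begin{equation}
\label{eq:four}
d(x,y) + d(z,w) \leqslant \max\{d(x,z) + d(y,w),\ d(x,w) + d(y,z)\} + 2\delta .
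\end{equation}
Indeed, for $w = 1$ this is a rearrangement of the definition of $\delta$-hyperbolicity, and the general case follows by left invariance. Equivalently, the two largest of the three sums in \eqref{eq:four} differ by at most $2\delta$.

\subsection{Standard facts}
\label{subs:facts}

\begin{enumerate}
\item[(F1)] (Schur; see \cite[10.1.4]{Robinson}.) If the centre of a group has finite index, then its commutator subgroup is finite.

\item[(F2)] (Bass--Serre; see \cite[I.5.4]{Serre}.) Let a group $K$ act on a simplicial tree without inversions and transitively on the vertices, and let $H$ be the stabilizer of a vertex. Then $K$ is an HNN extension
\begin{equation}
\label{eq:hnn}
K = \langle H,\ t_i\ (i \in I) \mid t_i^{-1} a t_i = \phi_i(a),\ a \in C_i \rangle,
\end{equation}
where $t_i \in K \ssm H$ and $C_i = H \cap t_i H t_i^{-1}$. The set $I$ is empty if $K = H$.

\item[(F3)] (Britton; see \cite[IV.2]{LS}.) In an HNN extension \eqref{eq:hnn}, a word that involves a stable letter and represents an element of $H$ has a subword $t_i^{-1} a t_i$ with $a \in C_i$, or a subword $t_i a t_i^{-1}$ with $a \in \phi_i(C_i)$.

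\item[(F4)] (See \cite[III.H.1.22 and III.H.1.9]{BH}.) A geodesic metric space is Gromov hyperbolic if and only if it satisfies \eqref{eq:four} for some real $\delta$. Among geodesic spaces this property is invariant under quasi-isometry.
\end{enumerate}

\section{The structure of groups with proper regular length functions}
\label{sec:structure}

\subsection{Auxiliary result}
\label{subs:aux}

Throughout this subsection we fix $k \in [1,n)$ and $h \in G \ssm G_k$, and put
$$C = G_k \cap h G_k h^{-1}, \qquad b(x) = d(x,h) - l(h) \quad (x \in G_k).$$
We have $b(1) = 0$ and $|b(x)| \leqslant l(x)$, so $b$ takes values in $\Z^k$.

\begin{lemma}
\label{le:additive}
If $g \in C$ and $x \in G_k$, then $|b(gx) - b(g) - b(x)| \leqslant 2\delta$.
\end{lemma}
\begin{proof}
For the points $g, gx, h, gh$, the three sums in \eqref{eq:four} are
\begin{align*}
d(g,gx) + d(h,gh) &= l(x) + l(h^{-1}gh),\\
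d(gx,h) + d(g,gh) &= b(gx) + 2l(h),\\
d(g,h) + d(gx,gh) &= b(g) + b(x) + 2l(h).
\end{align*}
The first lies in $\Z^k$ and the other two do not. So the last two are the largest, and they differ by at most $2\delta$.
\end{proof}

\begin{lemma}
\label{le:finite}
For each $R \in \N$, only finitely many $g \in C$ satisfy $|b(g)| \leqslant R$.
\end{lemma}
\begin{proof}
Let $F$ be a finite non-empty set of such elements. We shall conjugate $F$ into the set $\{x \in G \mid l(x) \leqslant R + 6\delta\}$. This suffices, because that set is finite and does not depend on $F$.

By regularity, $h$ has a prefix $u$ with $l(u) = \max_{g \in F} c(g^{-1},h)$. Since $c(g^{-1},h) \leqslant l(g)$, we have $u \in G_k$. Since $u$ is a prefix of $h$, we have $b(u) = -l(u)$. For $x \in G_k$, apply \eqref{eq:four} to $x,u,1,h$ and subtract $l(h)$ to get
\begin{equation}
\label{eq:prefix}
d(x,u) \leqslant \max\{l(x) - l(u),\ b(x) + l(u)\} + 2\delta .
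\end{equation}

Let $g \in F$. For $x = g^{-1}$ the second term attains the maximum, because $l(x) - b(x) = 2c(x,h) \leqslant 2l(u)$. As $d(g^{-1},u) = l(gu)$, and $b(g^{-1}) \leqslant -b(g) + 2\delta$ by Lemma \ref{le:additive}, we obtain
$$l(gu) - l(u) \leqslant b(g^{-1}) + 2\delta \leqslant R + 4\delta .$$
Lemma \ref{le:additive} also gives
$$b(gu) + l(u) = b(gu) - b(u) \leqslant R + 2\delta .$$
Now \eqref{eq:prefix} with $x = gu$ yields $l(u^{-1}gu) = d(gu,u) \leqslant R + 6\delta$.
\end{proof}

\begin{prop}
\label{pr:edge}
The group $C$ is free abelian of rank at most $k$, and $h^2 \notin G_k$.
\end{prop}
\begin{proof}
Let $f,g \in C$ and $z = g^{-1}f^{-1}gf$, so that $gf = (fg)z$. By Lemma \ref{le:additive},
$$|b(z)| \leqslant |b(gf) - b(fg)| + 2\delta \leqslant 6\delta .$$
By Lemma \ref{le:finite} there are only finitely many commutators in $C$, so all conjugacy classes of $C$ are finite. Hence the centralizers of $f$ and $g$ in $\langle f,g \rangle$ have finite index, and so does their intersection, the centre of $\langle f,g \rangle$. By (F1), $z$ has finite order, so $z = 1$. Thus $C$ is abelian.

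For $g \in C$ define
$$\tau(g) = \lim_{m \to \infty} 2^{-m}\, b(g^{2^m}) \in \R^k .$$
By Lemma \ref{le:additive}, the terms with indices $m$ and $m+1$ differ only in the first coordinate, and by at most $2^{-m}\delta$. So the limit exists, and
\begin{equation}
\label{eq:close}
\tau(g) - b(g) = (t,0,\ldots,0) \quad \text{for some real $t$ with } |t| \leqslant 2\delta .
\end{equation}
Since $(fg)^{2^m} = f^{2^m} g^{2^m}$, Lemma \ref{le:additive} shows that $\tau$ is a homomorphism. If $\|\tau(g)\| < 1$, then by \eqref{eq:close} all coordinates of the integer vector $b(g)$ after the first vanish, and $|b(g)| \leqslant 2\delta + 1$. By Lemma \ref{le:finite} this happens for only finitely many $g$. Therefore the kernel of $\tau$ is finite, hence trivial, and the image of $\tau$ is discrete. A discrete subgroup of $\R^k$ is free abelian of rank at most $k$, which proves the first claim.

Suppose that $h^2 \in G_k$. Then $h^2 \in C$, and for every $m \in \N$ we have
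$$b(h^{2m+2}) = l(h^{2m+1}) - l(h) = b(h^{-2m}).$$
By \eqref{eq:close},
$$(2m+1)\,\|\tau(h^2)\| = \|\tau(h^{2m+2}) - \tau(h^{-2m})\| \leqslant 4\delta$$
for every $m$. So $\tau(h^2) = 0$, that is, $h^2 = 1$. This is impossible, since $h \neq 1$ and $G$ is torsion-free.
\end{proof}

\subsection{Proof of the main theorem}
\label{subs:main}

We recall the statement.

\begin{theorem}
\label{th:main}
Suppose that $G$ is finitely generated and torsion-free, and that $l : G \to \Z^n$ is a proper, $\delta$-hyperbolic and $\delta$-regular length function with $ht(\delta) \leqslant 1$. Then $G_1$ is word-hyperbolic. For $1 \leqslant k < n$, the group $G_{k+1}$ is an HNN extension of $G_k$ with finitely many stable letters, whose associated subgroups are free abelian of rank at most $k$.
\end{theorem}

The first of the two remaining lemmas provides the splittings, and the second deals with $G_1$.

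\begin{lemma}
\label{le:tree}
For $k \in [1,n)$, the set $V = G_{k+1}/G_k$ of left cosets is the vertex set of a simplicial tree on which $G_{k+1}$ acts by left multiplication without inversions.
\end{lemma}
\begin{proof}
The last coordinate $\pi : \Z^{k+1} \to \Z$ is an order-preserving homomorphism, and its kernel $\Z^k$ contains $\delta$. Hence $\rho(fG_k, gG_k) = \pi(d(f,g))$ is a well-defined invariant integer-valued metric on $V$, and it satisfies \eqref{eq:four} with $0$ in place of $\delta$. Say that $w$ lies {\em between} $x$ and $y$ if $\rho(x,y) = \rho(x,w) + \rho(w,y)$. Join two distinct points of $V$ by an edge if no third point lies between them. The resulting graph is $G_{k+1}$-invariant, and induction on $\rho(x,y)$ shows that any two vertices $x,y$ are joined by a path.

We claim that distinct neighbours $y,z$ of a vertex $x$ satisfy
\begin{equation}
\label{eq:neighbours}
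\rho(y,z) = \rho(x,y) + \rho(x,z).
\end{equation}
We may assume that $x = G_k$, $y = fG_k$ and $z = gG_k$. Regularity gives prefixes $u$ of $f$ and $v$ of $g$, of length $c(f,g)$, with $l(u^{-1}v) \leqslant 4\delta$. They belong to $G_{k+1}$ and define the same point $w = uG_k = vG_k$. This point lies between $x$ and $y$, and also between $x$ and $z$. So $w \in \{x,y\} \cap \{x,z\} = \{x\}$. Thus $\pi(c(f,g)) = 0$, which is \eqref{eq:neighbours}.

Suppose that the graph has an embedded cycle. Fix $o \in V$, let $x$ be a vertex of the cycle maximizing $\rho(o,x)$, and let $y \neq z$ be its neighbours on the cycle. By the four-point inequality,
\begin{align*}
\rho(o,x) + \rho(y,z) &\leqslant \max\{\rho(o,y) + \rho(x,z),\ \rho(o,z) + \rho(x,y)\}\\
&\leqslant \rho(o,x) + \max\{\rho(x,z), \rho(x,y)\},
\end{align*}
contrary to \eqref{eq:neighbours}. So the graph is a tree.

If some element inverted an edge, then a conjugate $h$ of it would invert an edge at the vertex $G_k$. Then $h \notin G_k$ and $h^2 \in G_k$, contrary to Proposition \ref{pr:edge}.
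\end{proof}

\begin{lemma}
\label{le:base}
If $G_1$ is finitely generated, then it is word-hyperbolic.
\end{lemma}
\begin{proof}
On $G_1$ the function $l$ takes integer values. Let $M \geqslant 1$ be an integer bounding $l$ on a finite generating set. The set $S = \{s \in G \mid 0 < l(s) \leqslant M\}$ is finite.

Given $g \neq 1$ in $G_1$, choose $1 = g_0, g_1, \ldots, g_r = g$ with $d(g_{i-1},g_i) \leqslant M$. The numbers $c(g_i,g)$ go from $0$ to $l(g) > 0$ in steps of size at most $M$, so the first positive one is at most $M$. By regularity, $g$ has a prefix in $S$. By induction on $l(g)$, we can write $g = s_1 \cdots s_p$ with $s_j \in S$ and $l(g) = l(s_1) + \cdots + l(s_p)$.

In the Cayley graph of $(G_1,S)$, give each edge labelled $s$ the length $l(s)$. This makes it a geodesic metric space $X$. By the previous paragraph and the triangle inequality, the metric of $X$ agrees with $d$ on the vertices. Every point of $X$ is within $M$ of a vertex, so $X$ satisfies \eqref{eq:four} with a larger constant. All edge lengths lie in $[1,M]$, so $X$ is quasi-isometric to the ordinary Cayley graph, which is therefore hyperbolic by (F4).
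\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $k \in [1,n)$. By Lemma \ref{le:tree} and (F2), the group $K = G_{k+1}$ is an HNN extension \eqref{eq:hnn} of $H = G_k$. By Proposition \ref{pr:edge} with $h = t_i$, each $C_i$ is free abelian of rank at most $k$, and hence so is $\phi_i(C_i)$.

Suppose that $G_{k+1}$ is finitely generated. It maps onto the free group on the stable letters, so $I$ is finite. Hence there is a finitely generated subgroup $A \leqslant G_k$ which contains all $C_i$ and $\phi_i(C_i)$ and which, together with the $t_i$, generates $G_{k+1}$. Write a given $g \in G_k$ as a word in elements of $A$ and letters $t_i^{\pm 1}$, using as few stable letters as possible. If any occurred, the subword given by (F3) could be replaced by an element of $A$, contrary to minimality. So $g \in A$. Thus $G_k = A$ is finitely generated.

Since $G_n = G$ is finitely generated, downward induction on $k$ shows that every $G_k$ is finitely generated and that each of the extensions has finitely many stable letters. Finally, $G_1$ is word-hyperbolic by Lemma \ref{le:base}.
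\end{proof}

\end{document}
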